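\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\vm}{\mathbf{1}}
\newcommand{\Lr}{\CL_{r}}
\newcommand{\Vam}{V_{\mathcal{J}}}
\newcommand{\Mam}{M_{r}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prn}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the simplicity criterion for
the vertex operator algebra of Ashihara and Miyamoto}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Vam$ be the Ashihara--Miyamoto vertex operator algebra
attached to $d \in \BZ_{\ge 2}$ and $r \in \BC$. Its central charge
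is $dr$, and its Griess algebra is the Jordan algebra of symmetric
$d \times d$ matrices. Niibori and Sagaki showed that $\Vam$ is simple
exactly when $r \notin \BZ$. We give a short elementary proof, in which
both implications are read off from one formula for a differential
operator on a polynomial ring. The same formula recovers their
generators of the maximal proper ideal for $r \in \BZ$.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $V=\bigoplus_{n \ge 0}V_{n}$ be a complex vertex operator algebra
(VOA), and write $Y(v,z)=\sum_{m \in \BZ}v_{m}z^{-m-1}$ for $v \in V$.
When $V_{0}=\BC\vm$ and $V_{1}=\{0\}$, the product $u_{1}v$ on $V_{2}$
is commutative, and $V_{2}$ is known as the Griess algebra of $V$.
Lam \cite{lam} realized in this way the Jordan algebra $\Sym_{d}(\BC)$
of symmetric matrices. Ashihara and Miyamoto \cite{am} then constructed,
for each $r \in \BC$, a VOA $\Vam$ with this Griess algebra and with
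central charge $dr$. Our subject is the following result of Niibori
and Sagaki \cite[Theorem~2.6]{ns}.

\begin{thm*}
For $d \in \BZ_{\ge 2}$ and $r \in \BC$, the VOA $\Vam$ is simple
precisely when $r \notin \BZ$.
\end{thm*}

By construction, $\Vam$ lies in an induced module $\Mam$ over a Lie
algebra $\Lr$. The proof in \cite{ns} first shows that $\Vam=\Mam$, and
that ideals are the same as submodules, by computing vertex operators
and inverting a matrix of binomial coefficients. It then passes to a
smaller Lie algebra, analyses the monomials occurring in a singular
vector, and verifies by expansion that certain powers of determinants
are singular. Zhao \cite[\S2]{z1} gave a shorter proof of simplicity for
$r \notin \BZ$, by writing $\Mam$ as a union of scalar generalized Verma
modules for symplectic Lie algebras. That proof quotes the passage from
ideals to submodules from \cite{ns}, and applies the irreducibility
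criterion of \cite[\S9.12]{hum}. Zhao also realized the simple quotients
for $r \in \BZ \setminus \{0\}$ by dual pairs \cite{z1}, and rederived
$\Vam=\Mam$ using Lie conformal algebras \cite{z2}.

The proof below needs no irreducibility criterion and assumes no result
of \cite{ns}, \cite{z1} or \cite{z2}. Beyond the construction of $\Vam$
and the axioms of a VOA, it uses the Poincar\'e--Birkhoff--Witt (PBW)
theorem and linear algebra. There are two points. First, the summands of
a mode of an off-diagonal generator of $\Vam$ have distinct weights for
the degree-preserving mode of a diagonal generator. This gives both
$\Vam=\Mam$ and the description of the ideals, without computing any
further vertex operator. Second, $\Mam$ is a ring of polynomials in the
entries of a symmetric matrix. On polynomials in an $N \times N$ block
$X$, the matrix of annihilation operators factors as
\begin{equation} \label{eq:intro}
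D=\partial\,(E+r-N-1), \qquad E=X\partial,
\end{equation}
where $\partial$ is the matrix of partial derivatives. Each half of the
theorem comes from applying \eqref{eq:intro} to a single vector.

Several ingredients are borrowed. The plan of comparing ideals with
submodules, the commutator \eqref{eq:diag}, and the determinantal
singular vectors are from \cite{ns}. The symplectic coordinates, the
removal of the elements $v^{i}(0)$, and the filtration by finite blocks
in \S\ref{subsec:poly} are from \cite{z1}. Formula \eqref{eq:intro} is
a reordered form of the Bessel operator of the Jordan algebra of
symmetric matrices (\cite{dib}, \cite[\S XV.2]{fk}), whose role in Lie
algebra actions and whose effect on powers of the determinant are known
(\cite{hkm}, \cite[\S1.7]{mo}). The corresponding modules in finite rank
are also well understood (\cite{wal}, \cite{fk90}, \cite{wac}).
What we add is the weight argument of \S\ref{sec:ideal}, and the use of
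\eqref{eq:intro} with a minimal choice of vector in place of that theory.

In \S\ref{sec:review} we set up notation, and in \S\ref{sec:ideal} we
identify the ideals of $\Vam$. The two halves of the theorem are proved
in \S\ref{sec:irr} and \S\ref{subsec:sing}. As a supplement, not needed
for the theorem, \S\ref{subsec:max} determines the maximal proper ideal
when $r \in \BZ$.

\section{The VOA $\Vam$ and the module $\Mam$.}
\label{sec:review}

\subsection{Construction of $\Vam$.}
\label{subsec:am}

Fix $d \in \BZ_{\ge 2}$ and $r \in \BC$. Let $A$ be the unital
associative algebra with generators $v^{i}(m)$, for $1 \le i \le d$ and
$m \in \BZ$, and relations
$[v^{i}(m),v^{j}(n)]=m\,\delta_{ij}\delta_{m+n,0}$. Put
$v^{ij}(m,n):=v^{i}(m)v^{j}(n)$ and
\begin{equation*}
\CB:=\{v^{ij}(m,n) \mid m \le n\}, \qquad
\CB_{+}:=\{v^{ij}(m,n) \mid m \le n,\ n \ge 0\},
\end{equation*}
where $i$ and $j$ run over $1,\dots,d$. Any product of two commuting
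generators lies in $\CB$. The set $\CB \cup \{1\}$ is a basis of a
subspace $\CL \subset A$ closed under commutators. For $x,y \in \CL$,
expand $[x,y]$ in this basis and multiply the coefficient of $1$ by $r$.
The result $[x,y]_{r}$ is again a Lie bracket on $\CL$
\cite[\S2.1]{am}, and $\Lr$ denotes the Lie algebra so obtained.

Let the subalgebra $\Lr^{+}:=(\Span\CB_{+}) \oplus \BC$ act on a line
$\BC\vm$, with $\CB_{+}$ acting as zero and $1$ as the identity. On
$\Mam:=U(\Lr) \otimes_{U(\Lr^{+})} \BC\vm$ we have the operators
\begin{align*}
L^{ij}(l) &:=\frac{1}{2}\sum_{n \in \BZ}v^{ij}(l-n,n)
  \qquad (i \ne j \text{ or } l \ne 0), \\
L^{jj}(0) &:=\frac{1}{2}v^{jj}(0,0)+\sum_{n>0}v^{jj}(-n,n);
\end{align*}
each sum is finite on any given vector (see \eqref{eq:far} below).
Let $\Vam$ be the smallest subspace of $\Mam$ that contains $\vm$ and is
stable under all $L^{ij}(l)$, and put $\omega^{ij}:=L^{ij}(-2)\vm$.

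\begin{thm}[\cite{am}] \label{thm:am}
There is a unique VOA structure on $\Vam$ with vacuum $\vm$, Virasoro
element $\sum_{i}\omega^{ii}$, and
$Y(\omega^{ij},z)=\sum_{l \in \BZ}L^{ij}(l)z^{-l-2}$. It has central
charge $dr$ and Griess algebra $\Sym_{d}(\BC)$.
\end{thm}

An ideal of a VOA is a subspace stable under all modes $v_{n}$; by
skew-symmetry it is automatically two-sided. We call an ideal or a
submodule proper if it is not the whole space.

\begin{thm} \label{thm:main}
The VOA $\Vam$ is simple precisely when $r \in \BC \setminus \BZ$.
\end{thm}

Proposition~\ref{prop:ideal} will show that $\Vam$ is simple if and only
if the $\Lr$-module $\Mam$ is irreducible.
Propositions~\ref{prop:irr} and \ref{prop:red} will show that this holds
for $r \notin \BZ$ and fails for $r \in \BZ$.

\subsection{$\Mam$ as a polynomial ring.}
\label{subsec:poly}

Each $v^{i}(0)$ is central in $A$, so the elements of $\CB$ having such
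a factor span an ideal of $\Lr$. This ideal kills $\vm$, and therefore
kills $\Mam$.

Number the pairs $(i,m)$, $1 \le i \le d$, $m \ge 1$, by the positive
integers in any way. If $(i,m)$ has number $a$, put $q_{a}:=v^{i}(-m)$
and $p_{a}:=v^{i}(m)/m$, so that $[p_{a},q_{b}]=\delta_{ab}$. Up to
nonzero scalars, the remaining elements of $\CB$ are
\begin{equation*}
x_{ab}=x_{ba}:=q_{a}q_{b}, \qquad E_{ab}:=q_{a}p_{b}, \qquad
D_{ab}=D_{ba}:=p_{a}p_{b},
\end{equation*}
and $E_{ab}\vm=D_{ab}\vm=0$. In $A$ we have
$[p_{b},x_{ce}]=\delta_{bc}q_{e}+\delta_{be}q_{c}$ and
$p_{a}q_{e}=E_{ea}+\delta_{ae}$. Hence
\begin{align}
[E_{ab},x_{ce}]_{r} &=\delta_{bc}x_{ae}+\delta_{be}x_{ac},
  \label{eq:Ex} \\
[D_{ab},x_{ce}]_{r} &=\delta_{ac}E_{eb}+\delta_{ae}E_{cb}
  +\delta_{bc}(E_{ea}+r\delta_{ae})+\delta_{be}(E_{ca}+r\delta_{ac}).
  \label{eq:Dx}
\end{align}

The $x_{ab}$ commute, so the PBW theorem identifies $\Mam$ with the
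polynomial ring $\BC[x_{ab} \mid a \le b]$, and $\vm$ with $1$. From now
on, ``degree'' means degree as a polynomial. Let
$\partial_{ab}:=(1+\delta_{ab})\,\partial/\partial x_{ab}$, so that
$[\partial_{ab},x_{ce}]=\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}$.
An operator that kills $1$ is determined by its commutators with the
variables. Thus \eqref{eq:Ex} says that $E_{ab}$ acts as the derivation
\begin{equation} \label{eq:E}
E_{ab}=\sum_{s \ge 1}x_{as}\partial_{sb}.
\end{equation}
In particular, $E_{aa}$ multiplies a monomial by the number of
occurrences of the index $a$ in it, a factor $x_{aa}$ counting twice.

Put $P_{N}:=\BC[x_{ab} \mid a \le b \le N]$, so that $P_{0}=\BC$ and
$\Mam=\bigcup_{N}P_{N}$. Then
\begin{equation} \label{eq:far}
E_{ab}P_{N}=D_{ab}P_{N}=\{0\} \qquad \text{for all $a$, if $b>N$.}
\end{equation}
For $E_{ab}$ this is clear from \eqref{eq:E}. For $D_{ab}$ it follows
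because $D_{ab}1=0$ and, for $c,e \le N$, the right-hand side of
\eqref{eq:Dx} vanishes on $P_{N}$.

\section{Ideals of $\Vam$ and submodules of $\Mam$.}
\label{sec:ideal}

This section is the only place where the assumption $d \ge 2$ is used.

\begin{prn} \label{prop:ideal}
We have $\Vam=\Mam$, and the ideals of $\Vam$ are exactly the
$\Lr$-submodules of $\Mam$.
\end{prn}

Both assertions come from one lemma.

\begin{lem} \label{lem:stable}
A subspace $W \subset \Mam$ is stable under all $L^{ij}(l)$ if and only
if it is an $\Lr$-submodule.
\end{lem}

\begin{proof}
A submodule is stable under $L^{ij}(l)$, as the defining sum is finite on
each vector. Conversely, suppose that $W$ is stable under all
$L^{ij}(l)$, and let $i \ne j$. By \eqref{eq:E}, $L^{jj}(0)$ acts
diagonally on monomials, so $W$ is the direct sum of its intersections
with the eigenspaces of $L^{jj}(0)$. Let $u \in W$ be an eigenvector.
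Since $[L^{jj}(0),v^{ij}(m,n)]=-n\,v^{ij}(m,n)$, the terms of
\begin{equation*}
\sum_{n \in \BZ}v^{ij}(l-n,n)u=2L^{ij}(l)u \in W
\end{equation*}
lie in distinct eigenspaces, and so each of them belongs to $W$.
Therefore $W$ is stable under every $v^{ij}(m,n)$ with $i \ne j$.

Given $i$, choose $j \ne i$. For $m \le n$ and $h>0$ we have
\begin{equation} \label{eq:diag}
[v^{ij}(m,h),\,v^{ij}(n,-h)]_{r}
 =h\,v^{ii}(m,n)+m\,\delta_{m+n,0}\,v^{jj}(-h,h).
\end{equation}
Any $u \in W$ is killed by $v^{jj}(-h,h)$ for large $h$, by
\eqref{eq:far}. Hence $v^{ii}(m,n)u \in W$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
By the lemma, $\Vam$ is a submodule containing $\vm$, so $\Vam=\Mam$.
An ideal is stable under the modes $L^{ij}(l)$ of the $\omega^{ij}$, and
is thus a submodule. Conversely, let $W$ be a submodule. The set of
vectors all of whose modes preserve $W$ contains $\vm$ and the generators
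$\omega^{ij}$. It is a vertex subalgebra, by the iterate formula
\begin{equation*}
(u_{m}v)_{n}=\sum_{t \ge 0}(-1)^{t}\binom{m}{t}
 \bigl(u_{m-t}v_{n+t}-(-1)^{m}v_{m+n-t}u_{t}\bigr),
\end{equation*}
a special case of the Jacobi identity \cite[\S3.1]{ll}. So this set is
all of $\Vam$, and $W$ is an ideal.
\end{proof}

\section{Irreducibility of $\Mam$ for $r \notin \BZ$.}
\label{sec:irr}

We prove irreducibility in the following contrapositive form.

\begin{prn} \label{prop:irr}
If $\Mam$ has a nonzero proper submodule, then $r \in \BZ$.
\end{prn}

\subsection{A formula for $D_{ab}$.}

Here is the precise version of \eqref{eq:intro}. It holds for every
$r \in \BC$.

\begin{lem} \label{lem:key}
Let $a,b \le N$. On $P_{N}$ we have
\begin{equation} \label{eq:D}
D_{ab}=\sum_{s=1}^{N}\partial_{as}E_{sb}+(r-N-1)\,\partial_{ab}.
\end{equation}
In particular, if $u \in P_{N}$ and $k \in \BC$ satisfy
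$E_{sb}u=k\,\delta_{sb}u$ for all $s \le N$, then
\begin{equation} \label{eq:key}
D_{ab}u=(r+k-N-1)\,\partial_{ab}u.
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:D} kill $1$, so it is enough to compare their
commutators with $x_{ce}$ for $c,e \le N$. All sums below are over
$1 \le s \le N$. Since
$[\partial_{as},x_{se}]=\delta_{as}\delta_{se}+\delta_{ae}$, we have
$\sum_{s}\partial_{as} \circ x_{se}=E_{ea}+(N+1)\delta_{ae}$ on $P_{N}$.
Together with \eqref{eq:Ex}, this gives
\begin{align*}
\Bigl[\sum_{s}\partial_{as}E_{sb},\,x_{ce}\Bigr]
&=\sum_{s}[\partial_{as},x_{ce}]\,E_{sb}
  +\sum_{s}\partial_{as} \circ (\delta_{bc}x_{se}+\delta_{be}x_{sc}) \\
&=\delta_{ac}E_{eb}+\delta_{ae}E_{cb}
  +\delta_{bc}\bigl(E_{ea}+(N+1)\delta_{ae}\bigr) \\
&\qquad +\delta_{be}\bigl(E_{ca}+(N+1)\delta_{ac}\bigr).
\end{align*}
This is \eqref{eq:Dx} with $N+1$ in place of $r$, and
$(r-N-1)[\partial_{ab},x_{ce}]$ makes up the difference.
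\end{proof}

\subsection{Proof of Proposition~\ref{prop:irr}.}

Let $W$ be a nonzero proper submodule, and let $N$ be least with
$W \cap P_{N} \ne \{0\}$. As $1 \notin W$, we have $N \ge 1$. The operator
$E_{NN}$ preserves $W \cap P_{N}$ and is diagonalizable with eigenvalues
in $\BZ_{\ge 0}$. Take an eigenvector $u \in W \cap P_{N}$ whose
eigenvalue $k$ is least.

By \eqref{eq:E} and \eqref{eq:D}, the operators $E_{sN}$ $(s<N)$ and
$D_{aN}$ $(a \le N)$ preserve $W \cap P_{N}$, and lower the number of
occurrences of the index $N$ by $1$ and by $1+\delta_{aN}$, respectively.
By the choice of $k$, they kill $u$. So \eqref{eq:key} applies with
$b=N$, and
\begin{equation*}
0=D_{aN}u=(r+k-N-1)\,\partial_{aN}u \qquad \text{for all $a \le N$.}
\end{equation*}
By the choice of $N$ we have $u \notin P_{N-1}$, so
$\partial_{aN}u \ne 0$ for some $a \le N$. Therefore
$r=N+1-k \in \BZ$. \qed

\section{Reducibility of $\Mam$ for $r \in \BZ$.}
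\label{sec:red}

\subsection{Powers of determinants.}
\label{subsec:sing}

Let $r \in \BZ$, and put $\Delta_{N}:=\det(x_{ab})_{1 \le a,b \le N}$.
Let $I_{r}$ be the submodule of $\Mam$ generated by the polynomials
\begin{equation} \label{eq:gen}
\Delta_{N}^{\nu}, \qquad
N,\nu \in \BZ_{\ge 1}, \quad r=N+1-2\nu.
\end{equation}

\begin{prn} \label{prop:red}
For every $r \in \BZ$, the submodule $I_{r}$ is nonzero and proper.
\end{prn}

\begin{proof}
Every sufficiently large $\nu$ occurs in \eqref{eq:gen}, so
$I_{r} \ne \{0\}$. Let $u=\Delta_{N}^{\nu}$ be one of the generators, let
$X:=(x_{ce})_{1 \le c,e \le N}$, and let $a,b \le N$. By \eqref{eq:Ex},
applying the derivation $E_{ab}$ to the entries of $X$ gives
$\varepsilon_{ba}X+X\varepsilon_{ab}$, where $\varepsilon_{ab}$ is the
matrix unit. The rule for differentiating a determinant yields
\begin{equation*}
E_{ab}\Delta_{N}
 =\Delta_{N}\tr\bigl(X^{-1}(\varepsilon_{ba}X+X\varepsilon_{ab})\bigr)
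 =2\delta_{ab}\Delta_{N}.
\end{equation*}
Thus \eqref{eq:key} applies with $k=2\nu$, and $D_{ab}u=0$.
By \eqref{eq:far}, the same is true when $a>N$ or $b>N$.

By the PBW theorem, $U(\Lr)u$ is therefore spanned by vectors $fyu$, with
$f$ a monomial in the $x_{ab}$ and $y$ a product of operators $E_{ab}$.
The $E_{ab}$ preserve degree, and $u$ is homogeneous of positive degree.
So every element of $I_{r}$ has constant term zero, and
$1 \notin I_{r}$.
\end{proof}

With Propositions~\ref{prop:ideal}, \ref{prop:irr} and \ref{prop:red},
the proof of Theorem~\ref{thm:main} is complete.

\subsection{The maximal proper ideal.}
\label{subsec:max}

If we also allow complete reducibility for $GL_{N}(\BC)$, then
\eqref{eq:key} gives the description of the maximal ideal in
\cite[\S6.3]{ns}.

\begin{prn} \label{prop:max}
Let $r \in \BZ$. Every proper ideal of $\Vam$ is contained in $I_{r}$,
so that $\Vam/I_{r}$ is simple. Moreover, $I_{r}$ is generated by the
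vectors $\bigl(\det(v^{11}(-s,-t))_{1 \le s,t \le N}\bigr)^{\nu}\vm$,
with $N$ and $\nu$ as in \eqref{eq:gen}.
\end{prn}

Let $GL_{N}(\BC)$ act on $P_{N}$ by $(gu)(X):=u(g^{T}Xg)$. The
differential of this action sends $\varepsilon_{ab}$ to $E_{ab}$, and
$\sum_{a \le N}E_{aa}$ acts as twice the degree. Hence $W \cap P_{N}$ is
graded and $GL_{N}(\BC)$-stable for every submodule $W$. We recall a
classical fact, with its usual proof.

\begin{lem} \label{lem:hw}
A highest weight vector $u \in P_{N}$ is a scalar multiple of
$\Delta_{1}^{\nu_{1}} \cdots \Delta_{N}^{\nu_{N}}$ for some
$\nu_{1},\dots,\nu_{N} \in \BZ_{\ge 0}$.
\end{lem}

\begin{proof}
There are integers
$\lambda_{1} \ge \dots \ge \lambda_{N} \ge \lambda_{N+1}:=0$ such that
$u(g^{T}g)=u(1_{N})\prod_{a}g_{aa}^{\lambda_{a}}$ for all invertible
upper triangular $g$. The matrices $g^{T}g$ are dense among symmetric
matrices, so $u(1_{N}) \ne 0$. Taking $g$ diagonal with entries $\pm 1$
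shows that each $\lambda_{a}$ is even. Since
$\Delta_{a}(g^{T}g)=g_{11}^{2} \cdots g_{aa}^{2}$, the assertion holds
with $\nu_{a}=(\lambda_{a}-\lambda_{a+1})/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $W$ be a proper ideal, that is, a proper submodule, and let $W_{N,n}$
be the part of $W \cap P_{N}$ of degree $n$. We show
$W_{N,n} \subset I_{r}$ by induction on $N+n$. If $N=0$ or $n=0$, then
$W_{N,n}=\{0\}$. Otherwise, by complete reducibility and
Lemma~\ref{lem:hw}, it is enough to treat a highest weight vector
$u=\Delta_{1}^{\nu_{1}} \cdots \Delta_{N}^{\nu_{N}} \in W_{N,n}$.
Put $\nu:=\nu_{N}$.

If $\nu=0$, then $u \in W_{N-1,n} \subset I_{r}$. If $\nu>0$ and
$r=N+1-2\nu$, then $u$ is a polynomial multiple of the generator
$\Delta_{N}^{\nu}$, so $u \in I_{r}$. In the remaining case we use
$E_{sN}u=2\nu\,\delta_{sN}u$ for $s \le N$. By \eqref{eq:key} and
\eqref{eq:E},
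\begin{equation*}
\sum_{a=1}^{N}x_{Na}D_{aN}u=2\nu\,(r+2\nu-N-1)\,u.
\end{equation*}
The scalar on the right is nonzero, and
$D_{aN}u \in W_{N,n-1} \subset I_{r}$. So again $u \in I_{r}$.

Finally, the groups $GL_{N}(\BC)$ contain the permutation matrices, so
every submodule is stable under all permutations of finitely many
indices. We may therefore replace $\Delta_{N}$ in \eqref{eq:gen} by any
principal $N \times N$ minor of $(x_{ab})_{a,b \ge 1}$ without changing
$I_{r}$. The minor belonging to the pairs $(1,1),\dots,(1,N)$ is
$\det(v^{11}(-s,-t))_{1 \le s,t \le N}$.
\end{proof}

\end{document}
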